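\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite,hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SU}{SU}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\hphi}{\widehat{\varphi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
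\title[Orthonormal Wavelets with Rational Filters]{Smooth Orthonormal Wavelets with \\ Rational Filter Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Daubechies constructed orthonormal bases of compactly supported wavelets with any prescribed finite smoothness and number of vanishing moments.
Apart from the Haar filter, her filters have irrational coefficients, and the known ways of replacing them with exactly orthogonal rational filters keep only the first vanishing moment.
We determine when irrationality can be avoided.
For dilation by an integer $m$ in $\R^d$, there are compactly supported orthonormal wavelets with rational filters and arbitrarily high smoothness if and only if $m^d$ is neither $2$ nor $4$.
When $m^d$ is $2$ or $4$, a rational filter of any length gives only one vanishing moment.
In all other cases the coefficients can be taken in $\Z[1/m]$, the smallest ring possible, and every real orthogonal filter can be approximated over this ring without losing orthogonality or any vanishing moment.
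We also solve the problem over every real number field $K$.
For dyadic wavelets on the line, the supremum of the number of vanishing moments is $1$, $2$, or $\infty$, depending on how the primes above $2$ decompose in $K(i)$.
For example, it is $2$ over $\Q(\sqrt{3})$, while $\Q(\sqrt{7})$ supports wavelets of every finite smoothness.
\end{abstract}
\maketitle

\section{Introduction}

Our subject is the arithmetic of the filters that produce compactly supported orthonormal wavelets.
We fix a dimension $d\geq 1$ and an integer dilation $m \geq 2$.
We write $M=m^d$ for the number of {\it channels}, and we index the channels by $\Lambda=\{0,1,\ldots,m-1\}^d$.
A function on $\R^d$ is called {\it periodic} if it is invariant under translation by $2\pi\Z^d$.
A {\it symbol} is a periodic $C^\infty$ function
\[
A(\xi)=\frac{1}{M}\sum_{k\in\Z^d} a_k e^{ik\cdot\xi}
\]
with real coefficients $a_k$ such that
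\begin{equation}\label{eq:qmf}
A(0)=1 \qquad\text{and}\qquad \sum_{\delta\in\Lambda} |A(\xi+2\pi\delta/m)|^2=1 \quad\text{for all $\xi$.}
\end{equation}
When only finitely many $a_k$ are nonzero, the sequence $(a_k)$ is an {\it orthogonal filter}, or just a {\it filter}.
It is a filter {\it over} a ring $R\subseteq\R$ if every $a_k$ lies in $R$.
Since $\sum_k a_k=M$, a filter that is proportional to a sequence over a field is itself over that field, so our results about fields do not depend on the normalization.
A symbol or filter has {\it order} at least $N$ if $A(\xi+2\pi\delta/m)=O(|\xi|^N)$ as $\xi\to 0$ for every nonzero $\delta\in\Lambda$.
By \eqref{eq:qmf}, the order is always at least $1$.

The {\it scaling function} of a filter is the real compactly supported function $\varphi\in L^2(\R^d)$ defined by
\[
\hphi(\xi)=\int\varphi(x)e^{ix\cdot\xi}\,dx=\prod_{j=1}^\infty A(m^{-j}\xi).
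\]
It satisfies $\varphi(x)=\sum_k a_k\varphi(mx-k)$, and we call it {\it orthonormal} if its integer translates are orthonormal.
We say that the filter {\it generates an orthonormal $C^r$ wavelet basis} if $\varphi$ is orthonormal and of class $C^r$, and there are finitely supported sequences $a^{(1)},\ldots,a^{(M-1)}$, the {\it highpass filters}, such that the wavelets
\[
\psi_n(x)=\sum_{k \in \Z^d} a^{(n)}_k\varphi(mx-k)
\]
yield an orthonormal basis $\{M^{j/2}\psi_n(m^jx-k) : 1\leq n<M,\ j\in\Z,\ k\in\Z^d\}$ of $L^2(\R^d)$.
The order of the filter is then the number of vanishing moments that the wavelets have in common.
See \cite{Daubechies-92,Wojtaszczyk} for this background.
The basic existence theorem is due to Daubechies \cite{Daubechies-88}.

\begin{theorem}[Daubechies, 1988]
Let $m=2$ and $d=1$.
For all positive integers $r$ and $N$, some filter over $\R$ of order at least $N$ generates an orthonormal $C^r$ wavelet basis.
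\end{theorem}

The construction was carried over to larger $m$ in \cite{Steffen,Bi-Dai-Sun}, and tensor products give every $d$.
It extracts a square root of a nonnegative trigonometric polynomial, and this introduces irrational numbers.
Already the Daubechies filter of order $2$ is $(1+\sqrt3,\,3+\sqrt3,\,3-\sqrt3,\,1-\sqrt3)/4$.
Rounding such coefficients generally destroys both orthogonality and the vanishing moments.
One would therefore like filters that are rational to begin with, and preferably dyadic rational, so that they can be applied exactly using only additions and binary shifts.

If orthogonality is relaxed to biorthogonality, the spline filters of Cohen, Daubechies, and Feauveau \cite{CDF} have dyadic rational coefficients and arbitrarily high order.
Much less is known about orthogonal filters.
Pollen \cite{Pollen} gave a factorization theorem for two-channel filter banks over subfields of $\C$.
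Ephremidze, Gamkrelidze, and Lagvilava \cite{EGL} approximated the Daubechies filters by exactly orthogonal rational filters, for which the moments after the first vanish only approximately; see also \cite{Murugesan-Tay}.
Regensburger \cite{Regensburger} showed that no rational two-channel filter with six coefficients has order $2$.
Methods for building vanishing moments into factorizations of $M$-channel filter banks were developed in \cite{OTHN,COA}, and filter banks over number fields were studied by Beth, Klappenecker, and N\"uckel \cite{BKN} and by Han and Zhuang \cite{Han-Zhuang}.
As far as we know, it has remained open whether a rational two-channel filter of some length can have order $2$, and whether any fixed dilation admits rational filters of unbounded order or smoothness.
Our main result answers both questions.

\begin{theorem}\label{thm:main}
Let $m\geq 2$, $d\geq 1$, and $M=m^d$.
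\begin{enumerate}[(i)]
\item If $M\in\{2,4\}$, then every filter over $\Q$ has order exactly $1$, and none has an orthonormal scaling function of class $C^1$.
\item If $M\notin\{2,4\}$, then for all positive integers $r$ and $N$, some filter over $\Z[1/m]$ of order at least $N$ generates an orthonormal $C^r$ wavelet basis.
\end{enumerate}
\end{theorem}

For the usual dilation $m=2$, rational filters thus give arbitrarily smooth orthonormal wavelets in $\R^d$ precisely when $d\geq 3$.
On the line, dilation $8$ admits arbitrarily smooth orthonormal wavelets with dyadic rational filters.
The ring $\Z[1/m]$ cannot be made smaller, since $1/m$ is an integer combination of the coefficients of any filter of order at least $2$ (see \eqref{eq:centroid} below).

Theorem \ref{thm:main} follows from more precise results, which also identify the irrationalities needed when $M$ is $2$ or $4$.
By a {\it real number field} we mean a finite extension $K$ of $\Q$ contained in $\R$.
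A {\it dyadic prime} of $K$ is a prime $\fp$ above $2$, and its {\it local degree} is $[K_\fp:\Q_2]$.
We begin with the obstructions.

\begin{theorem}\label{thm:bound}
Let $K$ be a real number field, and let $\nu$ be the supremum of the orders of the filters over $K$.
\begin{enumerate}[(i)]
\item If $M=2$ and some dyadic prime of $K$ ramifies in $K(i)$, then $\nu=1$.
\item If $M=2$, no dyadic prime of $K$ ramifies in $K(i)$, and some dyadic prime is inert in $K(i)$, then $\nu=2$.
\item If $M=4$ and some dyadic prime of $K$ has odd local degree, then $\nu=1$.
\end{enumerate}
In each case, no filter over $K$ has an orthonormal scaling function of class $C^\nu$.
\end{theorem}

Taking $K=\Q$ gives the first part of Theorem \ref{thm:main}.
The next definition collects the cases that Theorem \ref{thm:bound} does not exclude.

\begin{definition}
A subring $R$ of $\R$ is {\it admissible} if one of the following holds.
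\begin{enumerate}[(i)]
\item $M\notin\{2,4\}$ and $R=\Z[1/m]$.
\item $M=2$ and $R$ is a real number field whose dyadic primes all split in $R(i)$.
\item $M=4$ and $R$ is a real number field whose dyadic primes all have even local degree.
\end{enumerate}
\end{definition}

Over an admissible ring, any real filter can be approximated with no loss of orthogonality or order.

\begin{theorem}\label{thm:density}
Let $R$ be admissible and let $N\geq 1$.
Every symbol of order at least $N$ is a limit, in the $C^N$ norm, of symbols of filters over $R$ of order at least $N$.
\end{theorem}

For real coefficients in one variable, approximation with prescribed zeros was established by Lawton \cite{Lawton}, using loop groups and topological degree.
In Theorem \ref{thm:density} the zeros must be produced exactly over a countable ring, and Theorem \ref{thm:bound} shows that this is not always possible.
From the approximation theorem we deduce the following result, which contains the second part of Theorem \ref{thm:main}.

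\begin{theorem}\label{thm:smooth}
Let $R$ be admissible, and let $r$ and $N$ be positive integers.
Then some filter over $R$ of order at least $N$ generates an orthonormal $C^r$ wavelet basis whose wavelets are orthogonal to all polynomials of degree less than $N$.
Each highpass filter is a constant multiple of a sequence over $R$, and if $m$ is a power of $2$, the highpass filters can be taken over $R$.
\end{theorem}

Together, Theorems \ref{thm:bound} and \ref{thm:smooth} determine $\nu$ for every real number field.
Table \ref{tab:quadratic} lists the values for fields of degree at most $2$.
In particular, no two-channel filter over $\Q(\sqrt3)$, however long, has higher order than the Daubechies filter with four coefficients.
On the other hand, a real number field that supports one two-channel filter of order $3$ supports wavelets of every finite smoothness.

\begin{table}[!ht]
\caption{Supremum of the orders of filters over $K$, where $n>1$ is squarefree}\label{tab:quadratic}
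\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|ccc|}
\hline
$K$ & $M=2$ & $M=4$ & other $M$ \\ \hline\hline
$\Q$ & $1$ & $1$ & $\infty$ \\
$\Q(\sqrt n)$, $n\equiv 1 \pmod 8$ & $1$ & $1$ & $\infty$ \\
$\Q(\sqrt n)$, $n\equiv 2,5,6 \pmod 8$ & $1$ & $\infty$ & $\infty$ \\
$\Q(\sqrt n)$, $n\equiv 3 \pmod 8$ & $2$ & $\infty$ & $\infty$ \\
$\Q(\sqrt n)$, $n\equiv 7 \pmod 8$ & $\infty$ & $\infty$ & $\infty$ \\ \hline
\end{tabular}
\end{center}
\end{table}

The proofs use the classical polyphase description of a filter as the interleaving of $M$ sequences that are complementary in the sense of Golay \cite{Golay} and of Tseng and Liu \cite{Tseng-Liu}.
The filter has high order when these sequences agree to high order after delays by multiples of $1/m$.
We therefore need to imitate a fractional delay with rational operations, which amounts to extracting roots in a nilpotent group of truncated power series.
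The roots exist when rational reflections can have arbitrarily high powers of $m$ in their denominators.
For $m=2$ this requires at least five channels, because $8$ divides a sum of five coprime squares but no sum of four.

The sections below treat these results in turn.
Theorem \ref{thm:bound} is proved in Section \ref{sec:bound}, Theorem \ref{thm:density} in Section \ref{sec:density}, and Theorem \ref{thm:smooth} in Section \ref{sec:smooth}.
Section \ref{sec:questions} gives an example and raises questions about the lengths of the filters.

\section{Proof of Theorem \ref{thm:bound}}\label{sec:bound}

We first translate the conditions on a symbol into conditions on its interleaved subsequences.
We write $\one$ for the column vector of $M$ ones and $|\cdot|$ for the Euclidean norm.
A {\it polyphase vector} is a periodic $C^\infty$ map $p=(p_\gamma)_{\gamma\in\Lambda}\colon\R^d\to\C^M$ such that
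\[
p(-\theta)=\conj{p(\theta)},\qquad p(0)=\one,\qquad |p(\theta)|^2=M.
\]
We put $w_j=e^{i\theta_j}$, so that trigonometric polynomials in $\theta$ are Laurent polynomials in $w_1,\ldots,w_d$.

\begin{lemma}\label{lem:interleave}
The formula $p_\gamma(\theta)=\sum_k a_{\gamma+mk}e^{ik\cdot\theta}$ gives a bijection from symbols to polyphase vectors.
Filters over $R$ correspond to polyphase vectors with entries in $R[w_1^{\pm1},\ldots,w_d^{\pm1}]$.
The order is at least $N$ if and only if the $M$ functions $e^{i\gamma\cdot\theta/m}p_\gamma(\theta)$ differ from one another by $O(|\theta|^N)$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{eq:dft}
A(\xi+2\pi\delta/m)=\frac1M\sum_{\gamma\in\Lambda}e^{2\pi i\gamma\cdot\delta/m}\,e^{i\gamma\cdot\xi}p_\gamma(m\xi),
\end{equation}
which is a Fourier transform on $(\Z/m\Z)^d$.
By Parseval's identity, the second condition in \eqref{eq:qmf} says that $|p|^2=M$.
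Given this, $A(0)=1$ is equivalent to $p(0)=\one$, by the case of equality in the Cauchy--Schwarz inequality.
Finally, the transforms with $\delta\neq0$ are all $O(|\xi|^N)$ exactly when the quantities being transformed differ from their mean by $O(|\xi|^N)$.
\end{proof}

In particular, the order is at least $2$ if and only if
\begin{equation}\label{eq:centroid}
\frac{\gamma}{m}+\sum_{k\in\Z^d} k\,a_{\gamma+mk}\quad\text{is independent of $\gamma\in\Lambda$.}
\end{equation}

From now on, a {\it projection} is a real orthogonal projection $P=vv^T/|v|^2$ of rank one.
We set
\[
E_P(w)=I+(w-1)P.
\]
This matrix is unitary when $|w|=1$, has determinant $w$, and has inverse $E_P(w^{-1})$.
The following factorization is well known \cite{VNDS,Pollen}; we include the proof to keep track of the field.

\begin{lemma}\label{lem:factor}
Let $K$ be a subfield of $\R$.
Suppose that $q\in K[w^{\pm1}]^M$ has constant norm on the unit circle and that $q(1)=\one$.
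Then $q=w^kE_{P_1}(w)\cdots E_{P_n}(w)\one$ for some integers $k$ and $n\geq0$ and some projections $P_j$ with entries in $K$.
\end{lemma}
\begin{proof}
After multiplying by a power of $w$, we have $q=x_0+\cdots+x_lw^l$ with $x_0,x_l\neq0$.
If $l=0$, then $q=\one$.
Otherwise the coefficient of $w^l$ in $|q|^2$ shows that $x_0\cdot x_l=0$.
If $P$ projects onto $x_l$, then $E_P(w^{-1})q=(I-P)q+w^{-1}Pq$ is a polynomial of degree less than $l$ that satisfies the same hypotheses, and we use induction.
\end{proof}

With two channels, the factors can be followed inside the field $K(i)$.
The $K$-linear bijection
\[
\iota\colon K^2\to K(i),\qquad \iota(x,y)=\frac{(x+y)+i(x-y)}{2},
\]
is a similarity that takes $\one$ to $1$.
It identifies the reflections $2P-I$ over $K$ with the maps $x\mapsto\rho\conj{x}$, where $\rho$ runs through the group $S=\{\rho\in K(i):\rho\conj\rho=1\}$.
We substitute $w=1+2s$ and work with formal power series in $s$, on which conjugation acts coefficient by coefficient.
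A polyphase vector $p$ over $K$ gives a series
\[
f=\iota(p)=1+f_1s+\cdots\in K(i)[[s]].
\]
Since $E_P(w)=(1+s)I+s(2P-I)$, multiplying $p$ by $E_P(w)$ has the effect
\begin{equation}\label{eq:step}
f\longmapsto(1+s)f+s\rho\conj f.
\end{equation}
By Lemma \ref{lem:interleave}, the order is at least $N$ if and only if $p_0\equiv zp_1\pmod{s^N}$, where
\[
z=\sqrt{1+2s}=1+s-\tfrac12s^2+\cdots.
\]
As $f-\conj f=i(p_0-p_1)$, the order is at least $2$ if and only if
\begin{equation}\label{eq:two}
f_1-\conj{f_1}=i.
\end{equation}

\begin{proposition}\label{prop:two}
Let $M=2$, and let $\fp$ be a dyadic prime of a real number field $K$ that does not split in $K(i)$.
Then every filter over $K$ has order at most $2$.
If $\fp$ ramifies, then every filter over $K$ has order $1$.
\end{proposition}
\begin{proof}
Let $\cO\subset K(i)$ be the valuation ring of the unique prime above $\fp$.
Conjugation preserves its valuation, so $S\subset\cO$.
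Lemma \ref{lem:factor} and \eqref{eq:step} then show that $f$ and $\conj f$ lie in the multiplicative group $1+s\cO[[s]]$.
If the order is at least $N$, then $2f\equiv((z+1)+i(z-1))p_1\pmod{s^N}$, with $p_1\in1+sK[[s]]$.
Therefore
\[
\frac{f}{\conj f}\equiv\frac{(z+1)+i(z-1)}{(z+1)-i(z-1)}=\frac{z+is}{1+s}\pmod{s^N}.
\]
So the first $N$ coefficients of $z$ agree with those of $(1+s)f/\conj f-is$ and lie in $\cO$.
Since $1/2\notin\cO$, we must have $N\leq2$.

If $\fp$ ramifies, then conjugation acts trivially on the residue field of $\cO$.
Thus $f_1-\conj{f_1}$ is not a unit of $\cO$, and \eqref{eq:two} fails.
\end{proof}

To see that order $2$ occurs in the absence of ramification, we need an elementary fact, whose second part will be used in Section \ref{sec:density}.

\begin{lemma}\label{lem:number}
Let $\beta$ be a nonzero element of a number field.
If $\beta$ has nonpositive valuation at every dyadic prime, then $\beta\Z[\beta]$ contains an odd integer.
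If all these valuations are negative, then $1/2\in\Z[\beta]$.
\end{lemma}
\begin{proof}
The monic minimal polynomial of $1/\beta$ over $\Q$ has $2$-integral coefficients.
Clearing odd denominators gives a relation $c_0+c_1\beta+\cdots+c_n\beta^n=0$ with integers $c_j$ and $c_0$ odd, which proves the first claim.
Under the second hypothesis, all conjugates of $1/\beta$ in an algebraic closure of $\Q_2$ have positive valuation.
Then $c_1,\ldots,c_n$ are even, so $c_0/2\in\Z[\beta]$.
\end{proof}

\begin{proposition}\label{prop:attain}
Let $M=2$, and let $K$ be a real number field none of whose dyadic primes ramifies in $K(i)$.
Then some filter over $K$ has order at least $2$.
\end{proposition}
\begin{proof}
The trace map on integers is surjective at unramified primes, so some $x\in K(i)$, integral at every prime above $2$, has $x+\conj x=1$.
Let $\rho=x/\conj x\in S$.
Then $\beta=\rho+\conj\rho=(x\conj x)^{-1}-2$ has nonpositive valuation at every dyadic prime of $K$.
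By Lemma \ref{lem:number}, $\beta g(\beta)=2n+1$ for some integer $n$ and some polynomial $g$ over $\Z$.

The finite sums of elements of $S$ form a ring that contains $i$, $\rho$, and $\beta$.
We may therefore write $y=i(\rho g(\beta)-n)$ as $\rho_1+\cdots+\rho_l$ with each $\rho_j\in S$, and we have $y-\conj y=i$.
Apply \eqref{eq:step} with $\rho_1,\ldots,\rho_l$ in turn, starting from $p=\one$.
The resulting polyphase vector has $f_1=l+y$, so it satisfies \eqref{eq:two}.
\end{proof}

With four channels, the first derivative already gives the obstruction.

\begin{proposition}\label{prop:four}
Let $M=4$, and suppose that the real number field $K$ has a dyadic prime $\fp$ of odd local degree.
Then every filter over $K$ has order $1$.
\end{proposition}
\begin{proof}
Let $\cO$ be the ring of integers of $K_\fp$.
The form $x\cdot x$ in four variables has no nontrivial zero over $\Q_2$, as one sees modulo $8$.
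By Springer's theorem, a quadratic form with no nontrivial zero acquires none in an extension of odd degree \cite[Chapter VII]{Lam}, so the same holds over $K_\fp$.

It follows that the vectors $x\in K_\fp^4$ with $x\cdot x\in\cO$ form an additive group.
Indeed, suppose that $x\cdot x$ and $y\cdot y$ lie in $\cO$ but $b=2x\cdot y$ does not.
The polynomial $(x+\lambda y)\cdot(x+\lambda y)/b$ in $\lambda$ reduces to $\lambda$ modulo $\fp$, so it has a root by Hensel's lemma.
At this root $x=-\lambda y$, which gives the contradiction $b^2=4(x\cdot x)(y\cdot y)\in\cO$.

Take the polyphase vector of a filter over $K$, and set $w_2=1$ if $d=2$.
By Lemma \ref{lem:factor}, its derivative with respect to $w_1$ at $w_1=1$ has the form $x=k\one+\sum_jP_j\one$.
Now $\one/2$ is a unit vector, and $P_j\one=\one/2+(2P_j-I)\one/2$.
Thus $x$ is a sum of unit vectors in $K^4$, and so $x\cdot x\in\cO$.

Suppose that the order is at least $2$.
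By \eqref{eq:centroid}, $x_\gamma+\gamma_1/m$ is independent of $\gamma$.
If $\mu$ is the mean of the four coordinates of $x$, this gives
\[
x\cdot x=\begin{cases}4\mu^2+1/4&\text{if $(m,d)=(2,2)$,}\\ 4\mu^2+5/16&\text{if $(m,d)=(4,1)$.}\end{cases}
\]
Taking $u=4\mu$ in the first case and $u=8\mu$ in the second, we get $u^2+1\in4\cO$.
Then $u$ is a unit, and $(u-1)^2=(u^2+1)-2u$ has the same valuation as $2$.
So the ramification index of $K_\fp$ over $\Q_2$ is even, which is impossible because the local degree is odd.
\end{proof}

The last ingredient is the standard fact that smoothness forces order (cf.\ \cite[\S5.5]{Daubechies-92}).

\begin{lemma}\label{lem:necessary}
A filter with an orthonormal scaling function of class $C^r$ has order at least $r+1$.
\end{lemma}
\begin{proof}
The function $\hphi$ is smooth, and is $o(|\xi|^{-r})$ at infinity.
Let $l\in\Z^d$ be nonzero, and let $\eta$ range over a ball about $0$ on which $|\hphi|\geq1/2$.
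In the identity
\[
\hphi(2\pi m^jl+\eta)=\hphi(2\pi l+m^{-j}\eta)\prod_{n=1}^jA(m^{-n}\eta),
\]
the product has modulus at least $|\hphi(\eta)|$, because $|A|\leq1$.
Hence $\hphi(2\pi l+m^{-j}\eta)=o(m^{-jr})$ uniformly in $\eta$, and so $\hphi$ vanishes to order $r+1$ at $2\pi l$.

Orthonormality and compact support give $\sum_{l\in\Z^d}|\hphi(\xi+2\pi l)|^2=1$ for every $\xi$.
So for each nonzero $\delta\in\Lambda$ there is a point of $2\pi\delta/m+2\pi\Z^d$ where $\hphi$ is nonzero.
At this point, $A(\xi)=\hphi(m\xi)/\hphi(\xi)$ vanishes to order $r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The polyphase vector $\one$ gives a filter over $K$, so $\nu\geq1$.
Propositions \ref{prop:two}, \ref{prop:attain}, and \ref{prop:four} now give the stated values of $\nu$, and Lemma \ref{lem:necessary} gives the assertion about smoothness.
\end{proof}

\section{Proof of Theorem \ref{thm:density}}\label{sec:density}

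Throughout this section, $R$ is an admissible ring with field of fractions $K$, and $N\geq1$ is fixed.
We first obtain prescribed Taylor coefficients exactly over $R$ (Lemmas \ref{lem:angle}--\ref{lem:roots}).
We then show how to deform a polyphase vector without disturbing these coefficients (Lemmas \ref{lem:closure} and \ref{lem:transport}).

Let $\cP$ be the set of $M\times M$ projections with entries in $R$, and let $\Orth_M(R)$ be the group of orthogonal matrices with entries in $R$.
This group contains the signed permutation matrices and the matrices $2P-I$ with $P\in\cP$, and it acts on $\cP$ by conjugation.
We write $\Sym_0(K)$ for the space of symmetric $M\times M$ matrices over $K$ of trace zero, and $e_{ab}$ for the matrix units.
Admissibility enters only through the following lemma.

\begin{lemma}\label{lem:angle}
For every prime $\ell$ dividing $m$, there are $P_0,P_1\in\cP$ such that $\beta=4\tr(P_0P_1)-2$ satisfies $1/\ell\in\Z[\beta]$ and $\Q(\beta)=K$.
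\end{lemma}
\begin{proof}
Let $P_0$ project onto the first coordinate axis, and let $P_1$ project onto a vector $v=(v_1,\ldots,v_M)$ to be chosen.
Then $\beta=4v_1^2/|v|^2-2$.

Suppose first that $R=\Z[1/m]$.
If $\ell=2$, then $M\geq6$, and $v=(1,1,1,1,2,0,\ldots,0)$ gives $|v|^2=8$ and $\beta=-3/2$.
If $\ell$ is odd, then $M\geq3$.
By the three-square theorem of Legendre and Gauss, every positive integer not congruent to $0$, $4$, or $7$ modulo $8$ is a sum of the squares of three integers with greatest common divisor $1$ \cite{Grosswald}.
So there is an integer vector $v$ with $|v|^2=\ell^2$ and $\ell\nmid v_1$, and then $\beta$ has denominator $\ell^2$.
In both cases $P_1\in\cP$ and $1/\ell\in\Z[\beta]$.

Now suppose that $R=K$ and $M\in\{2,4\}$, so that $\ell=2$.
For every dyadic prime $\fp$, the number $-1$ is a sum of $M-1$ squares in $K_\fp$.
For $M=2$ this is the splitting hypothesis.
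For $M=4$ it holds because every extension of $\Q_2$ of even degree splits the algebra of Hamilton quaternions \cite[Chapter XIII]{Serre}, whose norm form is the sum of four squares.
Take $v_1=1$.
By weak approximation, we can choose $(v_2,\ldots,v_M)\in K^{M-1}$ so that $|v|^2$ has larger valuation than $4$ at every dyadic prime.
This condition is $2$-adically open, so it holds on a coset of a full lattice in the $\Q$-vector space $K^{M-1}$.
For distinct embeddings $\sigma,\sigma'\colon K\to\C$, the difference $\sigma(|v|^2)-\sigma'(|v|^2)$ is a nonzero polynomial function on that space.
The product of these differences cannot vanish on the whole coset, so we may also arrange that $|v|^2$ generates $K$.
Then $\beta=4/|v|^2-2$ generates $K$, and $1/2\in\Z[\beta]$ by Lemma \ref{lem:number}.
\end{proof}

To pass from one pair of projections to all of them, we use a simple observation about divisibility.

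\begin{lemma}\label{lem:divisible}
Let $L$ be a subgroup of a $\Q$-vector space $V$, and let $n$ be a positive integer.
If $L$ contains a $\Z[1/n]$-module that spans $V$, then $L$ is a $\Z[1/n]$-module.
\end{lemma}
\begin{proof}
If $X\in L$, then $cX$ lies in the given module for some positive integer $c$, which we may take to be prime to $n$.
Both $c(X/n)$ and $n(X/n)$ lie in $L$, and hence so does $X/n$.
\end{proof}

\begin{lemma}\label{lem:differences}
The group $\Orth_M(R)$ is dense in $\Orth_M(\R)$.
The additive group $\cD$ generated by the differences $P-P'$ with $P,P'\in\cP$ is a $\Z[1/m]$-module that spans $\Sym_0(K)$ over $\Q$.
\end{lemma}
\begin{proof}
Fix a prime $\ell\mid m$, and take $P_0$, $P_1$, and $\beta$ from Lemma \ref{lem:angle}.
If $\alpha$ is the angle between the two lines, then $\beta=2\cos2\alpha$.
Since $\beta$ is not an algebraic integer, the plane rotation $(2P_1-I)(2P_0-I)$ through $2\alpha$ has infinite order.
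So the closure of $\Orth_M(R)$ is a compact Lie group with nonzero Lie algebra.
This Lie algebra is invariant under signed permutations, which act irreducibly on the skew-symmetric matrices.
The closure thus contains all rotations.
It also contains a matrix of determinant $-1$, so it is $\Orth_M(\R)$.

For $k\in\Z$, let $P_k$ project onto the line at angle $k\alpha$ in the same plane.
Conjugation by $2P_k-I$ exchanges $P_{k-1}$ and $P_{k+1}$, so every $P_k$ belongs to $\cP$.
On the plane we have
\[
2P_k-I=\begin{pmatrix}\cos2k\alpha&\sin2k\alpha\\ \sin2k\alpha&-\cos2k\alpha\end{pmatrix},
\]
so the nonzero matrices $\Delta_k=P_{k+1}-P_k$ satisfy $\beta\Delta_k=\Delta_{k+1}+\Delta_{k-1}$.
It follows that $\cD$ contains $\Z[\beta]\Delta_0$, and therefore contains the $\Z[\beta]$-module $\cD'$ generated by the conjugates of $\Delta_0$ under $\Orth_M(R)$.

By density, the real span of these conjugates is invariant under $\Orth_M(\R)$, which acts irreducibly on $\Sym_0(\R)$.
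So they span $\Sym_0(\R)$ over $\R$, and hence span $\Sym_0(K)$ over $K$.
Since $\Q[\beta]=K$ and $1/\ell\in\Z[\beta]$, we see that $\cD'$ is a $\Z[1/\ell]$-module spanning $\Sym_0(K)$ over $\Q$.
Lemma \ref{lem:divisible} shows that $\cD$ is a $\Z[1/\ell]$-module, and this holds for every prime $\ell\mid m$.
\end{proof}

Let $\Gamma$ be the group generated by the matrices $E_P(w_j)$ with $P\in\cP$ and $1\leq j\leq d$.
For every $U\in\Gamma$, the vector $U\one$ is the polyphase vector of a filter over $R$.
We put $t=i\theta$, so that $w_j=e^{t_j}$, and we identify elements of $\Gamma$ with their Taylor series in $t$.
Let $J$ be the group of $M\times M$ matrices $F$ over $K[[t_1,\ldots,t_d]]$ such that
\[
F(0)=I,\qquad F(-t)^TF(t)=I,\qquad\det F=1.
\]
For $k\geq1$, let $J_k$ be the normal subgroup of those $F$ for which $F-I$ has no terms of degree less than $k$, and let $\Gamma_k=\Gamma\cap J_k$.
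Thus $\Gamma_1$ consists of the elements of $\Gamma$ of determinant $1$.
We call $F\in J$ {\it attainable} if it lies in the subgroup $\Gamma_1J_N$, that is, if it agrees with an element of $\Gamma_1$ in all degrees less than $N$.

The next lemma is the arithmetic core of the construction.
Its proof uses the familiar method of extracting roots along a central series of a nilpotent group (cf.\ \cite{Baumslag}).

\begin{lemma}\label{lem:roots}
Let $F\in J$.
\begin{enumerate}[(i)]
\item\label{it:power} Some positive power of $F$ is attainable.
\item\label{it:root} If $F^m$ is attainable, then so is $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $Y\in J_k$, let $\lambda_k(Y)$ be the homogeneous part of degree $k$ of $Y$.
The equations defining $J$ show that $\lambda_k(Y)$ lies in the space $V_k$ of homogeneous matrix polynomials $X$ of degree $k$ over $K$ with $\tr X=0$ and $X^T=(-1)^{k+1}X$.
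The map $\lambda_k\colon J_k\to V_k$ is a homomorphism with kernel $J_{k+1}$.
If $Z\in J$ and $Y\in J_k$, then $ZYZ^{-1}Y^{-1}\in J_{k+1}$, and
\begin{equation}\label{eq:bracket}
\lambda_{k+1}(ZYZ^{-1}Y^{-1})=[\lambda_1(Z),\lambda_k(Y)].
\end{equation}
In particular, $J_k/J_{k+1}$ is central in $J/J_{k+1}$.

We claim that $L_k=\lambda_k(\Gamma_k)$ is a $\Z[1/m]$-module that spans $V_k$ over $\Q$.
Since $\lambda_1(E_P(w_j)E_{P'}(w_j)^{-1})=t_j(P-P')$, the group $L_1$ contains $t_1\cD+\cdots+t_d\cD$.
So the case $k=1$ follows from Lemmas \ref{lem:divisible} and \ref{lem:differences}.
For $a\neq b$, the matrices $X_1=e_{aa}-e_{bb}$, $X_2=e_{ab}+e_{ba}$, and $X_3=e_{ab}-e_{ba}$ satisfy
\[
[X_1,X_2]=2X_3,\qquad[X_1,X_3]=2X_2,\qquad[X_2,X_3]=-2X_1.
\]
Hence the brackets of elements of $V_1$ with elements of $V_k$ span $V_{k+1}$ over $\Q$.
If the claim holds for $k$, then the brackets of elements of $L_1$ with elements of $L_k$ additively generate a $\Z[1/m]$-module spanning $V_{k+1}$.
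By \eqref{eq:bracket} this module lies in $L_{k+1}$, and Lemma \ref{lem:divisible} completes the induction.

To prove \eqref{it:power}, suppose that $F^n=UY$ with $n\geq1$, $U\in\Gamma_1$, and $Y\in J_k$, as is trivially possible for $k=1$.
By the claim, $n'\lambda_k(Y)=\lambda_k(U')$ for some $n'\geq1$ and $U'\in\Gamma_k$.
By centrality, $F^{nn'}\in U^{n'}U'J_{k+1}$.
We repeat this until we reach $J_N$.

To prove \eqref{it:root}, let $F^m\in U''J_N$ with $U''\in\Gamma_1$, and suppose that $F=UY$ with $U\in\Gamma_1$, $Y\in J_k$, and $k<N$.
Modulo $J_{k+1}$ we have $U''\equiv F^m\equiv U^mY^m$.
Thus $U^{-m}U''\in\Gamma_k$, and its image under $\lambda_k$ is $m\lambda_k(Y)$.
By the claim, $\lambda_k(Y)=\lambda_k(U')$ for some $U'\in\Gamma_k$, and so $F\in UU'J_{k+1}$.
Again we start with $k=1$ and repeat until we reach $J_N$.
\end{proof}

We now turn to approximation.
Let $\cB$ be the real Banach algebra of periodic $C^N$ functions $X$ from $\R^d$ to the complex $M\times M$ matrices such that $X(-\theta)=\conj{X(\theta)}$.
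Let $G$ be the group of those $W\in\cB$ that take values in $\SU(M)$ and satisfy $W=I+O(|\theta|^N)$, and let $G^0$ be the path component of $I$ in $G$.
The proof below adapts the argument of Pressley and Segal \cite[\S3.5]{Pressley-Segal} for the density of polynomial loops.
The additional point is that an iterated commutator agrees with $I$ to high order however its constituents are perturbed within $\Gamma$.

\begin{lemma}\label{lem:closure}
The closure of $\Gamma_N$ in $\cB$ contains $G^0$.
\end{lemma}
\begin{proof}
For $k\geq1$, let $H_k$ be the closure of $\Gamma_k$ in $\cB$.
Let $H_0=\Orth_M(\R)$, which by Lemma \ref{lem:differences} is the closure of $\Orth_M(R)$.
These are closed groups.
For $k\geq1$, both $\Gamma$ and $\Orth_M(R)$ normalize $\Gamma_k$, so both $\Gamma$ and $H_0$ normalize $H_k$.
Moreover,
\begin{equation}\label{eq:commutator}
EYE^{-1}Y^{-1}\in H_{k+1}\qquad\text{for $E\in\Gamma$, $Y\in H_k$, and $k\geq0$.}
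\end{equation}
Indeed, the commutator lies in $\Gamma_{k+1}$ when $k\geq1$ and $Y\in\Gamma_k$, and also when $k=0$ and $Y\in\Orth_M(R)$, and we may pass to limits.

Let $\fh_k$ be the set of $X\in\cB$ such that $e^{\tau X}\in H_k$ for all $\tau\in\R$.
The product formula $e^{X+Y}=\lim_{n\to\infty}(e^{X/n}e^{Y/n})^n$, valid in any Banach algebra, shows that $\fh_k$ is a closed real subspace of $\cB$.
For $E\in\Gamma$ and $X\in\fh_k$, it also gives
\[
e^{\tau(EXE^{-1}-X)}=\lim_{n\to\infty}\bigl(Ee^{\tau X/n}E^{-1}e^{-\tau X/n}\bigr)^n,
\]
so $EXE^{-1}-X\in\fh_{k+1}$ by \eqref{eq:commutator}.

For $a\neq b$ and a scalar function $f$, put $X_{ab}(f)=fe_{ab}-\conj fe_{ba}$.
Then $X_{ab}(1)\in\fh_0$, and conjugation by $E_{e_{aa}}(w_j)^{\pm1}$ replaces $f$ with $w_j^{\pm1}f$.
Applying the last paragraph $N$ times, and then conjugating and taking linear combinations, we find that $X_{ab}(f)\in\fh_N$ for every $f$ in the ideal $(w_1-1,\ldots,w_d-1)^N$ of $\R[w_1^{\pm1},\ldots,w_d^{\pm1}]$.

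This ideal consists of the real Laurent polynomials that are $O(|\theta|^N)$.
Its closure in $C^N$ contains every periodic $C^N$ function $f$ with $f(-\theta)=\conj{f(\theta)}$ and $f=O(|\theta|^N)$.
To see this, note that the Fej\'er means of $f$ are real Laurent polynomials that converge to $f$ in $C^N$.
Their Taylor coefficients of degree less than $N$ tend to zero, so they can be canceled by subtracting Laurent polynomials that lie in a fixed finite-dimensional complement of the ideal and tend to zero.
Hence $X_{ab}(f)\in\fh_N$ for all such $f$.

If $f$ is also purely imaginary, then $X_{ab}(f)=f(e_{ab}+e_{ba})$, and conjugating by a rotation through $\pi/4$ shows that $f(e_{aa}-e_{bb})\in\fh_N$.
Thus $\fh_N$ contains every skew-Hermitian $X\in\cB$ with $\tr X=0$ and $X=O(|\theta|^N)$.
The logarithm of an element of $G$ sufficiently close to $I$ is such an $X$.
So $H_N$ contains a neighborhood of $I$ in $G$, and therefore contains $G^0$.
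\end{proof}

The group $G^0$ is large enough to carry a polyphase vector to any other with the same initial Taylor coefficients.

\begin{lemma}\label{lem:transport}
If $p$ and $q$ are polyphase vectors with $p-q=O(|\theta|^N)$, then $q=Wp$ for some $W\in G^0$.
\end{lemma}
\begin{proof}
Suppose first that $p$ and $q$ are joined by a family of polyphase vectors $p^\tau$, for $0\leq\tau\leq1$, that is smooth in $(\tau,\theta)$ and satisfies $\partial_\tau p^\tau=O(|\theta|^N)$ uniformly in $\tau$.
Put $u=p^\tau/\sqrt M$, let a dot denote $\partial_\tau$, and let a star denote the conjugate transpose.
Since $|u|=1$, the scalar $\kappa=u^*\dot u$ is purely imaginary.
The matrix function
\[
X=\dot uu^*-u\dot u^*-\kappa uu^*-\frac{\kappa}{M-1}(I-uu^*)
\]
lies in $\cB$, is skew-Hermitian of trace zero, is $O(|\theta|^N)$, and satisfies $Xu=\dot u$.
So the solution $W_\tau$ of $\dot W=XW$ with $W_0=I$ is a path in $G$, and $W_\tau p=p^\tau$.
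Thus $q=W_1p$.

It remains to join $p$ to $q$ by finitely many such families.
Let $h(\theta)=(\sin\theta_1)^{2N+1}$.
Then $e^{i\tau h}p$ is a family of the required kind.
For each $\theta$ with $h(\theta)\neq0$, only countably many $\tau$ make $e^{i\tau h(\theta)}p(\theta)$ a real vector.
By Fubini's theorem, after moving along this family we may assume that $p(\theta)\in\R^M$ only for $\theta$ in a null set.
We may assume the same of $q$.

Smooth maps take null sets of $\R^d$ to sets of $d$-dimensional Hausdorff measure zero, and $d\leq M-1$.
So some $v\in\R^M$ with $|v|^2=M$ is a value of neither $p$ nor $q$.
Let $\Pi$ be stereographic projection from $v$ of the sphere of radius $\sqrt M$ in $\C^M=\R^{2M}$.
It commutes with complex conjugation, because $v$ is real.
Therefore
\[
p^\tau=\Pi^{-1}\bigl((1-\tau)\Pi(p)+\tau\Pi(q)\bigr)
\]
is a smooth family of polyphase vectors joining $p$ to $q$.
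Its derivative in $\tau$ is $O(|\theta|^N)$, since $\Pi(q)-\Pi(p)$ is.
\end{proof}

We can now assemble the approximation theorem.

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $c=\frac{m-1}{2}(1,\ldots,1)\in\Q^d$ be the mean of $\Lambda$, and let
\[
D(t)=\diag\bigl(e^{(c-\gamma)\cdot t/m}\bigr)_{\gamma\in\Lambda}\in J.
\]
Each $m(c-\gamma)$ is an integer vector.
So $D^{m^2}$ is a diagonal matrix of monomials in the $w_j^{\pm1}$ with determinant $1$, and it belongs to $\Gamma_1$.
Two applications of Lemma \ref{lem:roots}\eqref{it:root} show that $D$ is attainable.

The rational matrix $T=(\one\one^T-I)/(M-1)$ is symmetric, has trace zero, and fixes $\one$.
If $b'(t)$ is an odd polynomial over $\Q$ of degree less than $N$, then $e^{b'T}\in J$.
By Lemma \ref{lem:roots}, those $b'$ for which $e^{b'T}$ is attainable form a $\Z[1/m]$-module that spans the space of all such polynomials.
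They are therefore dense among the odd real polynomials of degree less than $N$.

Let $p$ be the polyphase vector of the given symbol.
Its Taylor coefficients in $t=i\theta$ are real.
By Lemma \ref{lem:interleave},
\[
p=e^{b(t)}D(t)\one+O(|t|^N)
\]
for some real polynomial $b$ of degree less than $N$ with $b(0)=0$.
Since $|p|^2=M$, we have $e^{b(t)+b(-t)}=1+O(|t|^N)$, so $b$ is odd.
Choose $b'$ close to $b$ with $e^{b'T}$ attainable, and choose $U\in\Gamma_1$ that agrees with $De^{b'T}$ in all degrees less than $N$.
Then
\begin{equation}\label{eq:jet}
U\one=e^{b'(t)}D(t)\one+O(|t|^N).
\end{equation}

Fix an even real $C^\infty$ function $\chi$ that is supported in $(-\pi,\pi)^d$ and equals $1$ near $0$.
Define
\[
q(\theta)=e^{\chi(\theta)(b'(i\theta)-b(i\theta))}p(\theta)
\]
on $[-\pi,\pi]^d$, and extend it periodically.
The exponent is odd and purely imaginary, so $q$ is a polyphase vector.
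It is as close as we like to $p$ in $C^N$ when $b'$ is close enough to $b$, and $q-U\one=O(|\theta|^N)$.

By Lemmas \ref{lem:closure} and \ref{lem:transport}, there are $W_n\in\Gamma_N$ such that $W_nU\one\to q$ in $C^N$.
Each $W_nU\one$ is the polyphase vector of a filter over $R$.
It has the same expansion \eqref{eq:jet} as $U\one$, so this filter has order at least $N$ by Lemma \ref{lem:interleave}.
By \eqref{eq:dft}, approximation of polyphase vectors in $C^N$ gives approximation of their symbols in $C^N$.
\end{proof}

Note that the approximating filters all have polyphase vectors in the orbit $\Gamma\one$.
This will supply the highpass filters in the next section.

\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

High order does not by itself imply smoothness.
We therefore apply Theorem \ref{thm:density} to a symbol of Meyer's type \cite{Meyer}, and show that nearby filters of high order have rapidly decaying $\hphi$.
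In this section, $\|x\|$ denotes the distance from $x\in\R^d$ to $2\pi\Z^d$ in the maximum norm $|\cdot|_\infty$.

\begin{lemma}\label{lem:meyer}
For every $N\geq1$, there are a symbol $B$ of order at least $N$ and an $\varepsilon>0$ with the following property.
Every symbol $A$ of order at least $N$ within distance $\varepsilon$ of $B$ in $C^N$ has no zero in $[-\pi/m,\pi/m]^d$ and satisfies
\begin{equation}\label{eq:weight}
m^{N/2}\,\|x\|^N\,|A(x)|\leq\|mx\|^N\qquad\text{for all $x\in\R^d$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $\sigma=2\pi/(m+\sqrt m)$, so that $\pi/m<\sigma<2\pi/m$.
Choose an even periodic $C^\infty$ function $g\geq0$ that is positive where $\|x\|\leq\pi/m$ and zero where $\|x\|\geq\sigma$.
Then
\[
B(x)=g(x)\Bigl(\sum_{\delta\in\Lambda}g(x+2\pi\delta/m)^2\Bigr)^{-1/2}
\]
is a symbol that vanishes near $2\pi\delta/m$ for each nonzero $\delta\in\Lambda$.
It is positive on $[-\pi/m,\pi/m]^d$, so $A$ has no zero there if $\varepsilon$ is small.

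If $\|x\|\leq\sigma$, then by considering a coordinate of $x$ that realizes $\|x\|$, we get
\[
\|mx\|\geq\min(m\|x\|,\,2\pi-m\|x\|)\geq\sqrt m\,\|x\|.
\]
In this case \eqref{eq:weight} follows from $|A|\leq1$.

If $\|x\|>\sigma$, let $y$ be a point of $(2\pi/m)\Z^d$ nearest to $x$.
Then $|x-y|_\infty=\|mx\|/m\leq\pi/m$, so $y\notin2\pi\Z^d$, and $A-B$ vanishes to order $N$ at $y$.
Since $B(x)=0$, Taylor's theorem gives $|A(x)|\leq C\varepsilon\|mx\|^N$, where $C$ depends only on $d$ and $N$.
This implies \eqref{eq:weight} as soon as $C\varepsilon m^{N/2}\pi^N\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We may increase $N$ so that $N>2(r+d)$.
By Theorem \ref{thm:density} and the remark after its proof, there is a filter over $R$ of order at least $N$ whose symbol $A$ satisfies the conclusions of Lemma \ref{lem:meyer} and whose polyphase vector is $U\one$ for some $U\in\Gamma$.

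We first prove smoothness.
Given $\xi$ with $|\xi|_\infty>\pi$, choose $n\geq1$ such that $\pi/m<m^{-n}|\xi|_\infty\leq\pi$.
Applying \eqref{eq:weight} at $m^{-n}\xi,\ldots,m^{-1}\xi$ in succession gives
\[
m^{nN/2}\,\|m^{-n}\xi\|^N\prod_{j=1}^n|A(m^{-j}\xi)|\leq\|\xi\|^N\leq\pi^N.
\]
The remaining factors of $\hphi(\xi)$ have modulus at most $1$, so
\[
|\hphi(\xi)|\leq m^Nm^{-nN/2}\leq m^N(\pi/|\xi|_\infty)^{N/2}.
\]
Hence $(1+|\xi|)^r\hphi(\xi)$ is integrable, and $\varphi$ is of class $C^r$.

Orthonormality follows by the usual argument for symbols with no zeros in the central cube (cf.\ \cite[\S6.3]{Daubechies-92}).
The decay of $\hphi$ makes the periodic function $\Phi(\xi)=\sum_{l\in\Z^d}|\hphi(\xi+2\pi l)|^2$ continuous, and
\[
\Phi(\xi)=\sum_{\delta\in\Lambda}\Bigl|A\Bigl(\frac{\xi+2\pi\delta}{m}\Bigr)\Bigr|^2\,\Phi\Bigl(\frac{\xi+2\pi\delta}{m}\Bigr).
\]
This is a convex combination, and the weight for $\delta=0$ is positive when $\xi\in[-\pi,\pi]^d$.
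So if $\Phi$ attains its maximum at such a $\xi$, it also does so at $\xi/m,\xi/m^2,\ldots$, and hence at $0$.
The same holds for the minimum, and so $\Phi$ is constant.
For nonzero $l\in\Z^d$, one factor in the product for $\hphi(2\pi l)$ vanishes.
Thus $\Phi=\Phi(0)=1$, which means that $\varphi$ is orthonormal.

Finally we construct the wavelets.
By Gram--Schmidt orthogonalization over $\Q$, there is a real $M\times M$ matrix $H$ with first column $\one$ and $H^TH=MI$ whose columns are multiples of integer vectors.
If $m$ is a power of $2$, we take $H$ to be the Sylvester--Hadamard matrix, whose entries are $\pm1$.
Interleaving the entries of each column of $UH$, as in Lemma \ref{lem:interleave}, gives finitely supported sequences $a^{(0)},\ldots,a^{(M-1)}$.
Here $a^{(0)}$ is our filter, and the others have coefficients of the asserted form.

Put $A_n(\xi)=M^{-1}\sum_ka^{(n)}_ke^{ik\cdot\xi}$.
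Since $M^{-1/2}UH$ is unitary, \eqref{eq:dft} shows that the matrix $(A_n(\xi+2\pi\delta/m))_{\delta,n}$ is unitary for every $\xi$.
By the basic theorem of multiresolution analysis \cite[Chapter 5]{Wojtaszczyk}, this unitarity, together with the orthonormality of the compactly supported scaling function $\varphi$, implies that $\psi_1,\ldots,\psi_{M-1}$ yield an orthonormal wavelet basis.
The wavelets are compactly supported and of class $C^r$ because $\varphi$ is.
The first row and the first column of the unitary matrix have equal norms, so
\[
\sum_{n=1}^{M-1}|A_n(\xi)|^2=\sum_{\delta\neq0}|A(\xi+2\pi\delta/m)|^2=O(|\xi|^{2N}).
\]
Therefore $\widehat{\psi_n}(m\xi)=A_n(\xi)\hphi(\xi)=O(|\xi|^N)$ for $n\geq1$, and all moments of $\psi_n$ of degree less than $N$ vanish.
\end{proof}

\section{Existence of short filters}\label{sec:questions}

Our results determine which orders occur, but the proofs give no useful bound on the size of the filters.
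For small orders, short ones can be found by hand.
Let $m=3$ and $d=1$, and let $P$ and $P'$ project onto $(1,-1,1)$ and $(1,1,-1)$, respectively.
The polyphase vector $\diag(1,w^{-1},1)E_P(w^{-1})E_{P'}(w)\one$ gives the filter
\[
(a_{-5},\ldots,a_5)=\tfrac19(-4,\,0,\,4,\,11,\,4,\,1,\,2,\,7,\,4,\,0,\,-2)
\]
over $\Z[1/3]$.
The sum of $ka_k$ over each residue class modulo $3$ is zero, so the order is at least $2$ by \eqref{eq:centroid}.

For $d=1$ there are real filters of order $N$ and length $mN$ \cite{Daubechies-88,Steffen}.
It is natural to ask how much more length the arithmetic restriction costs.

\begin{question}
Let $d=1$ and $m\notin\{2,4\}$.
Are there filters over $\Q$, or even over $\Z[1/m]$, of order $N$ and length $O(N)$?
\end{question}

With two channels, the Daubechies filters attain smoothness $C^r$ with length $O(r)$, but no single number field is prescribed for their coefficients.
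Theorem \ref{thm:smooth} shows that one quadratic field suffices when the length is unrestricted.

\begin{question}
For $m=2$ and $d=1$, how does the least length of a filter over $\Q(\sqrt7)$ that generates an orthonormal $C^r$ wavelet basis grow with $r$?
\end{question}

\end{document}
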